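\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{exem}[equation]{Example}
\newtheorem{remas}[equation]{Remarks}

\newcommand\RR{\mathbf R}
\newcommand\F{\mathscr F}
\newcommand\LF{\mathfrak f}
\newcommand\LG{\mathfrak g}
\newcommand\LH{\mathfrak h}
\newcommand\LK{\mathfrak k}
\newcommand\LL{\mathfrak l}
\newcommand\LN{\mathfrak n}
\newcommand\LS{\mathfrak s}
\newcommand\e[1]{\mathrm e^{#1}}
\newcommand\inv{^{-1}}
\newcommand\ind{_{\mathrm{ind}}}
\DeclareMathOperator\ann{ann}
\DeclareMathOperator\drag{drag}
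\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Ker{Ker}

\title{Symplectic Imprimitivity by a Global Slice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20, 22D30, 17B08}

\begin{document}

\begin{abstract}
Ziegler's imprimitivity theorem says that a hamiltonian $G$-space with a transitive system of imprimitivity is induced. We give a short proof, valid for all Lie groups, in which the inducing space is found as a submanifold and the isomorphism is checked on a single fiber. We also show that the theorem's smoothness hypothesis is redundant when $G$ is second countable, and we rederive the normal subgroup analysis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A $G$-set that maps equivariantly to $G/H$ can be rebuilt from its fiber over $eH$. Mackey's imprimitivity theorem \cite{M49} is the Hilbert space form of this remark. Its symplectic form, which recognizes the hamiltonian $G$-spaces $X$ that are induced in the sense of Kazhdan, Kostant and Sternberg \cite{KKS78}, is due to Ziegler (\cite[Thm 2.9]{Z96}, \cite[(3.9)]{Z14}) and is the foundation of his symplectic Mackey theory.

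We know of two proofs. Ziegler's, also expounded in \cite[pp.\,332--336]{L98}, determines the symplectic orthogonal of the fiber $C$ and identifies the characteristic leaves with the orbits of a free and proper action. It then obtains the inducing space $Y$ from the quotient manifold theorem and symplectic reduction, and compares the 2-forms of $X$ and $T^*G\times Y$ by a computation on $G\times C$. Landsman's proof (\cite{L98}, \cite[\S8]{L06}) invokes Xu's Morita theory of Poisson manifolds \cite{X91}, and inherits connectedness hypotheses from it; see \cite[Introduction]{Z14}.

Chapter I proves the unrestricted theorem \eqref{main} from two observations.
\begin{itemize}
\item[--] \emph{No quotient has to be constructed.} For any linear complement $\LS$ of $\LH$ in $\LG$, invariant or not, one can take for $Y$ the set of points of $C$ whose moment vanishes on $\LS$. An explicit formula then gives $C=\LS^*\times Y$.
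\item[--] \emph{No 2-form has to be computed.} The moment map prescribes the 2-form in all directions tangent to $G$-orbits, so an isomorphism need only be checked on $C$ \eqref{extension}. There the 2-form of $T^*G$ contributes nothing.
\end{itemize}
Beyond the definition of induction, the only tools are submersions and flows. As a complement we answer, for second countable $G$, the question raised in \cite[(3.4a)]{Z14}: the smoothness required of a transitive system is automatic \eqref{automatic}.

Chapter II is not needed for the imprimitivity theorem. It shows that the same means give the classification \cite[(9.1)]{Z14} of homogeneous spaces relative to a normal subgroup \eqref{synopsis}, including the obstruction step, which \cite{Z14} quotes from \cite{IZ15}.

Apart from \eqref{automatic}, the theorems are those of \cite{Z96,Z14,IZ15}, and several ingredients are borrowed too. Step 1 of our main proof condenses arguments from steps 2 and 3 of Ziegler's. Replacing a reduced space by a slice is the familiar device of gauge fixing, by which constraints become second class in Dirac's sense \cite{D64}. Lemma \eqref{extension} adapts to degenerate fibers the principle that a hamiltonian space is determined by a symplectic cross-section (\cite{GS84}, \cite[\S1]{IZ15}; see \cite{FM23} for a Poisson version).

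\specialsection*{\textbf{Chapter I: Imprimitivity}}

\section{Hamiltonian Spaces Fibered over $G/H$}

\subsection{Conventions}
Notation and signs are those of \cite{Z14}, and nothing is assumed connected. When a Lie group $G$ acts on a manifold, $Z(x)$ is the velocity of $\exp(tZ)(x)$ at $t=0$, and $\LG(x)=\{Z(x):Z\in\LG\}$. Annihilators are written $\ann(\cdot)$. On a symplectic manifold $(X,\sigma)$, the vector field $\drag f$ is defined by $\sigma(\drag f,\cdot)=-df$. A \emph{hamiltonian $G$-space} $(X,\sigma,\Phi)$ has a $\sigma$-preserving $G$-action and an equivariant \emph{moment map} $\Phi:X\to\LG^*$, which satisfies
\begin{equation}\label{moment}
\sigma(v,Z(x))=\langle D\Phi(x)(v),Z\rangle\qquad(v\in T_xX,\ Z\in\LG).
\end{equation}
An \emph{isomorphism} is an equivariant diffeomorphism that respects the 2-forms and the moment maps.

\subsection{Extension from the fiber}
Let $H\subset G$ be a closed subgroup. We say that $X$ is \emph{fibered over $G/H$} when a smooth equivariant map $\pi:X\to G/H$ is given. Since $D\pi(x)$ maps $\LG(x)$ onto the tangent space of $G/H$, the \emph{fiber} $C=\pi\inv(eH)$ is an $H$-invariant submanifold, and
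\begin{equation}\label{span}
T_xX=\LG(x)+T_xC\qquad(x\in C).
\end{equation}
So the action map $G\times C\to X$ is a surjective submersion. We write $\sigma_C$ for the pull-back of $\sigma$ to $C$.

\begin{lemm}\label{extension}
Let $X$ and $X'$ be hamiltonian $G$-spaces fibered over $G/H$. Every $H$-equivariant diffeomorphism $j:C\to C'$ with $\Phi'\circ j=\Phi$ and $j^*\sigma'_{C'}=\sigma_C$ extends uniquely to an isomorphism $J:X\to X'$.
\end{lemm}

\begin{proof}
We must put $J(g(x))=g(j(x))$ for $x\in C$. This is well defined because $g(x)=g_1(x_1)$ forces $g_1\inv g\in H$. It is smooth because $G\times C\to X$ is a surjective submersion, and $j\inv$ gives it a smooth inverse. Being equivariant, it satisfies $\Phi'\circ J=\Phi$. By \eqref{moment}, the invariant 2-form $J^*\sigma'-\sigma$ therefore vanishes when one argument is in $\LG(x)$. By hypothesis it vanishes when both are in $T_xC$. So it is zero at the points of $C$ by \eqref{span}, and everywhere by invariance.
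\end{proof}

\section{Induced Spaces}

We recall the definition from \cite{KKS78}, writing $T^*G=G\times\LG^*$ by left translation. Given a hamiltonian $H$-space $(Y,\tau,\Psi)$, put
\begin{equation}
C_Y=\{(m,y)\in\LG^*\times Y: m_{|\LH}=\Psi(y)\}.
\end{equation}
Then $G\times C_Y$ is the zero level of the moment map of the $H$-action $h(q,m,y)=(qh\inv,h(m),h(y))$ on $T^*G\times Y$, and
\begin{equation}
\Ind_H^GY=(G\times C_Y)/H.
\end{equation}
Its 2-form is the one that pulls back to $d\alpha+\tau$ on $G\times C_Y$, where $\alpha=\langle m,q\inv dq\rangle$ is the canonical 1-form. The group $G$ acts by left multiplication of $q$, with moment map $[q,m,y]\mapsto q(m)$.

This space is fibered over $G/H$ by $\pi\ind([q,m,y])=qH$. Its fiber is obtained by setting $q=e$, which makes $\alpha$ vanish. Hence:
\begin{equation}\label{fiber}
\begin{minipage}{0.82\textwidth}
\emph{The fiber of $\Ind_H^GY$ is $C_Y$. On it $H$ acts diagonally, the moment map is $m$, and the 2-form is the pull-back of $\tau$.}
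\end{minipage}
\end{equation}
Note also that any linear complement $\LS$ of $\LH$ in $\LG$ gives a diffeomorphism
\begin{equation}\label{chart}
C_Y\to\LS^*\times Y,\qquad(m,y)\mapsto(m_{|\LS},y).
\end{equation}

\section{The Imprimitivity Theorem}

\subsection{The hypothesis}
Let $(X,\sigma,\Phi)$ be a hamiltonian $G$-space.

\begin{defi}[{\cite[(3.1), (3.3)]{Z14}}]\label{system}
A \emph{\textbf{system of imprimitivity}} is a $G$-invariant linear subspace $\LF\subset C^\infty(X)$ whose members Poisson commute and have complete fields $\drag f$. Evaluation defines an equivariant map $\pi:X\to\LF^*$, whose image $B$ is the \emph{base}. The system is \emph{\textbf{transitive}} if
\begin{enumerate}
\item[(i)] $B$ is a single $G$-orbit, and
\item[(ii)] $\pi$ is smooth as a map to the homogeneous manifold $B$.
\end{enumerate}
\end{defi}

Here (ii) makes sense because the stabilizer of $\pi(x)$ is the closed subgroup $\{g:f(g(x))=f(x)\text{ for all }f\in\LF\}$.

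The fields $\drag f$ commute, so their time-one flows $\e f$ form an action of the additive group $\F$ of $\LF$. This action preserves $\sigma$ and every member of $\LF$, hence every fiber of $\pi$. Its orbits are permuted by $G$, since $g\,\e fg\inv=\e{f\circ g\inv}$.

\subsection{The theorem and its proof}

\begin{theo}[Ziegler]\label{main}
Let $\LF$ be a transitive system of imprimitivity on $X$. Fix $b\in B$, with stabilizer $H$ and fiber $C=\pi\inv(b)$. Then there is a hamiltonian $H$-space $(Y,\tau,\Psi)$, unique up to isomorphism, for which some isomorphism $X\to\Ind_H^GY$ carries $C$ onto $\pi\ind\inv(eH)$.

It is the reduced space $C/\F$. That is, there is an $H$-equivariant surjective submersion $r:C\to Y$, whose fibers are the $\F$-orbits, such that
\begin{equation}\label{reduced}
r^*\tau=\sigma_C,\qquad\Psi(r(x))=\Phi(x)_{|\LH}.
\end{equation}
\end{theo}

\begin{proof}
1. \emph{The flows translate the moment map.} For $f\in\LF$ define $f^\flat\in\LG^*$ by $\langle f^\flat,Z\rangle=-df(Z(x))$, where $x\in C$. This does not depend on $x$, because each $f\circ g$ is in $\LF$ and hence constant on $C$. By \eqref{moment} we have $D\Phi(\drag f)=f^\flat$ along $C$, so
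\begin{equation}\label{translate}
\Phi(\e f(x))=\Phi(x)+f^\flat\qquad(x\in C).
\end{equation}
Every $f^\flat$ annihilates $\LH$. Conversely, if they all annihilate $Z$, then
\[
\tfrac d{dt}f(\exp(tZ)(x))=-\langle(f\circ\exp(tZ))^\flat,Z\rangle=0\qquad(f\in\LF),
\]
so $\exp(tZ)$ fixes $b$ and $Z\in\LH$. Thus $f\mapsto f^\flat$ maps $\LF$ onto $\ann(\LH)$.

\smallskip
2. \emph{The slice.} Fix a complement $\LS$ of $\LH$ in $\LG$, identify $\ann(\LH)$ with $\LS^*$ by restriction, and choose a linear map $a\mapsto f_a$ from $\LS^*$ to $\LF$ with $f_a^\flat=a$. Then $x+a:=\e{f_a}(x)$ is an action of $\LS^*$ on $C$, smooth as a composite of $\dim\LS$ flows. Its orbits are the $\F$-orbits. Indeed, if $a=f^\flat$ and $x\in C$, then $d(f-f_a)$ kills both terms of \eqref{span}, so $\e f=\e{f_a}$ on $C$.

Define $P:C\to\LS^*$ by $P(x)=\Phi(x)_{|\LS}$. Then \eqref{translate} gives $P(x+a)=P(x)+a$, so $P$ is a submersion. Put
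\begin{equation}\label{slice}
Y=P\inv(0),\qquad r(x)=x-P(x).
\end{equation}
Then $(P,r):C\to\LS^*\times Y$ is a diffeomorphism, with inverse $(a,y)\mapsto y+a$. In particular the fibers of $r$ are the $\F$-orbits.

\smallskip
3. \emph{The slice is a hamiltonian $H$-space.} Let $\tau$ and $\Psi$ be the restrictions to $Y$ of $\sigma$ and $\Phi(\cdot)_{|\LH}$. The fields $\drag f_a$ span $\Ker Dr$, and they lie in $\Ker\sigma_C$ because $f_a$ is constant on $C$. Moreover each map $y\mapsto y+a$ pulls $\sigma_C$ back to $\tau$. This proves the first formula \eqref{reduced}, and the second follows from \eqref{translate}.

Suppose that $v\in T_yY$ is in $\Ker\tau$. Then $v$ is $\sigma$-orthogonal to $T_yC\supset\LH(y)$ by \eqref{reduced}. It is orthogonal to $\LS(y)$ by \eqref{moment}, since $P=0$ on $Y$. So $v=0$ by \eqref{span}, and $\tau$ is symplectic.

As $H$ permutes the fibers of $r$, the formula $h\cdot y=r(h(y))$ defines a smooth action on $Y$ for which $r$ is equivariant. Invariance of $\tau$, equivariance of $\Psi$ and the identity \eqref{moment} for $Y$ may be checked after pulling back by $r$. By \eqref{reduced} they then become the same properties of $X$, restricted to $C$ and $H$.

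\smallskip
4. \emph{$X$ is induced from the slice.} The map $(\Phi,r):C\to C_Y$ is a diffeomorphism, since \eqref{chart} turns it into $(P,r)$. By \eqref{fiber} and \eqref{reduced} it satisfies the hypotheses of Lemma \eqref{extension}. So it extends to an isomorphism $X\to\Ind_H^GY$.

\smallskip
5. \emph{Uniqueness.} Let an isomorphism $X\to\Ind_H^GY'$ carry $C$ onto $C_{Y'}$. By \eqref{fiber} it restricts to $(\Phi,r')$, where $r':C\to Y'$ is equivariant and satisfies \eqref{reduced} with $\tau',\Psi'$. By \eqref{chart}, $r'$ is a surjective submersion with connected fibers, as is $r$. Since $\Ker Dr'=\Ker\sigma_C=\Ker Dr$, the two maps have the same fibers. Hence $r'=u\circ r$ for an equivariant diffeomorphism $u:Y\to Y'$, and \eqref{reduced} shows that $u$ is an isomorphism.
\end{proof}

\begin{remas}
(a) The model for \eqref{slice} is the center of mass frame of mechanics (cf.~\cite[\S13]{S70}). There $G$ is the euclidean group, $\LF$ consists of the affine functions of the center of mass, and the $\e f$ are Galilean boosts. With $\LS$ the translations, $Y$ is the set of states whose center of mass is at rest at the origin.

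(b) Lemma \eqref{extension} and step 5 also give the intertwining theorem \cite[(4.2)]{Z14}. The isomorphisms $\Ind_H^GY\to\Ind_H^GY'$ over $G/H$ are exactly the extensions of the maps $(m,y)\mapsto(m,u(y))$, where $u:Y\to Y'$ is an isomorphism.
\end{remas}

\section{Automatic Smoothness}

\begin{prop}\label{automatic}
If $G$ is second countable, then \textup{(i)} implies \textup{(ii)} in Definition \eqref{system}.
\end{prop}

\begin{proof}
Fix $x\in X$, let $H$ be the stabilizer of $b=\pi(x)$, and put $p=\dim G/H$. The proof that $f\mapsto f^\flat$ maps $\LF$ onto $\ann(\LH)$ made no use of (ii). So there is an $F=(f_1,\dots,f_p)\in\LF^p$ for which the open set
\[
O=\{z\in X: DF(z)\text{ maps }\LG(z)\text{ onto }\RR^p\}
\]
contains $x$. Let $S$ be the component of $x$ in the submanifold $O\cap F\inv(F(x))$.

We have $F=\dot F\circ\pi$, where $\dot F(gH)=F(g(x))$ is smooth on $G/H$ and is a local diffeomorphism at each point of $\pi(O)$. As $\dot F$ is constant on $\pi(S)$, that set is discrete, hence countable. So each $f\in\LF$ takes countably many values on the connected set $S$, and must be constant there. Thus $\pi(S)=\{b\}$.

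Now $T_xX=\LG(x)+T_xS$, so the action map $G\times S\to X$ is a submersion at $(e,x)$. Its composite with $\pi$ is the smooth map $(g,s)\mapsto gH$. Hence $\pi$ is smooth near $x$.
\end{proof}

\begin{exem}
Some countability is needed. Let $\RR$ with the discrete topology act on $T^*\RR$ by translation, and let $\LF$ consist of the affine functions of position. Then (i) holds, but $B$ is discrete and $\pi$ is not continuous.
\end{exem}

\specialsection*{\textbf{Chapter II: Normal Subgroups}}

\section{The Little Group}

We shall use the Kirillov-Kostant-Souriau theorem \cite{K70,S70} in the following form. Up to isomorphism, the homogeneous hamiltonian $G$-spaces are the $G/S$, with $S$ an open subgroup of the stabilizer of some $m\in\LG^*$. The moment map is the covering $gS\mapsto g(m)$ of $G(m)$, and the 2-form is determined by
\begin{equation}\label{KKS}
\sigma(Z(x),Z'(x))=\langle\Phi(x),[Z',Z]\rangle.
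\end{equation}
Such a space \emph{is a coadjoint orbit} if its moment map is injective.

From now on $G$ is second countable and $N$ is a closed normal subgroup. A point lies \emph{above} $c\in\LN^*$ if its moment restricts to $c$. By equivariance, a homogeneous hamiltonian $G$-space maps onto one $G$-orbit $G(U)$ in $\LN^*/N$, and has points above each $c\in U$. So we fix $U=N(c)$ and put
\begin{equation}
L=G_c,\qquad K=\text{identity component of }N_c,\qquad H=G_U=NL.
\end{equation}
As in \cite{Z14}, \emph{we assume that $H$ is closed}. The surjective morphism $N\rtimes L\to H$ is then a submersion, so $\LH=\LN+\LL$. Also $\LK=\LN\cap\LL$.

\begin{lemm}[{cf.~\cite[Lemma 2]{P78}}]\label{Puk}
If $m\in\LG^*$ extends $c$, then $\LK(m)=\ann(\LH)$ and $K(m)=m+\ann(\LH)$. In particular $K$ fixes $m_{|\LH}$.
\end{lemm}

\begin{proof}
The annihilator of $\LN(m)$ is $\{Z\in\LG:\langle c,[Z,\LN]\rangle=0\}=\LL$. Hence
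\[
\LK(m)=\LN(m)\cap\ann(\LN)=\ann(\LL)\cap\ann(\LN)=\ann(\LH).
\]
Since $[\LK,\LG]\subset\LN$, the connected group $K$ acts trivially on $\ann(\LN)$. So $k\mapsto k(m)-m$ is a morphism from $K$ to the vector group $\ann(\LN)$. Its image is therefore the image $\LK(m)$ of its derivative.
\end{proof}

\section{From $G$ to the Little Group}

\begin{theo}[{\cite[(7.1)]{Z14}}]\label{induction}
The map $Y\mapsto X=\Ind_H^GY$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item[(a)] homogeneous hamiltonian $H$-spaces with a point above $c$, and
\item[(b)] homogeneous hamiltonian $G$-spaces with a point above $c$.
\end{enumerate}
One recovers $Y$ as the leaf space of $\Ker\sigma_C$, where $C$ is the set of points of $X$ above $U$. If either of $X$, $Y$ is a coadjoint orbit, so is the other.
\end{theo}

\begin{proof}
Let $X$ be as in (b), with $x$ above $c$. As $G_x\subset H$, the map $\pi(g(x))=gH$ fibers $X$ over $G/H$. Let $f\in\LF:=\pi^*C^\infty(G/H)$. By \eqref{moment}, $D\Phi(x)(\drag f)$ annihilates $\LH$, so it equals $Z(\Phi(x))$ for some $Z\in\LK$ \eqref{Puk}. Since $\Phi$ is an immersion, $(\drag f)(x)=Z(x)$. But $f$ is $N$-invariant, so the integral curve of $\drag f$ through $x$ is $\exp(tZ)(x)$. This curve exists for all $t$ and stays in a fiber of $\pi$. By homogeneity the same holds at every point. So $\LF$ is a transitive system of imprimitivity with base $G/H$, and \eqref{main} shows that $X$ is induced from $H(x)/\F$, which is as in (a).

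Now let $Y$ be as in (a), with $y$ above $c$. The connected group $K$ fixes $\Psi(y)$ \eqref{Puk}, hence also $y$, since $\Psi$ is a covering. By \eqref{Puk} again, $K$ is transitive on the points $(m,y)$ of $C_Y$ with this $y$. So $H$ is transitive on $C_Y$, and $\Ind_H^GY$ is as in (b).

In both constructions the fiber over $gH$ lies above $g(U)$, so the fiber over $eH$ is exactly the set of points above $U$. Every isomorphism $X\to\Ind_H^GY$ therefore matches these fibers, and \eqref{main} shows that $Y$ is the stated leaf space. Finally, two points of $\Ind_H^GY$ with equal moments can be moved together into $C_Y$. There the moment map is $(m,y)\mapsto m$, which is injective if and only if $\Psi$ is.
\end{proof}

\section{From the Little Group to the Stabilizer}

Give $\tilde U=N/K$ its 2-form $\sigma_{\tilde U}$ \eqref{KKS} as a covering of $U$. If $\Gamma=N_c/K$ acts symplectically on $(V,\omega)$, let $\tilde U\times_\Gamma V$ be the quotient of $(\tilde U\times V,\sigma_{\tilde U}+\omega)$ by the action $\gamma(nK,v)=(n\gamma\inv K,\gamma(v))$. If $\lambda\in\LL^*$ agrees with $c$ on $\LK$, let $\hat\lambda\in\LH^*$ be the common extension of $\lambda$ and $c$. The map $\lambda\mapsto\hat\lambda$ is injective and $L$-equivariant.

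\begin{theo}[{\cite{IZ15}}]\label{obstruction}
Taking the set $V$ of points above $c$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item[(a)] homogeneous hamiltonian $H$-spaces $(Y,\tau,\Psi)$ with a point above $c$, and
\item[(b)] homogeneous hamiltonian $L$-spaces $(V,\omega,\Upsilon)$ with $\Upsilon(\cdot)_{|\LK}=c_{|\LK}$.
\end{enumerate}
The group $K$ acts trivially on $V$, and $Y=\tilde U\times_\Gamma V$ with
\begin{equation}\label{flat}
nl([n'K,v])=[nln'l\inv K,l(v)],\qquad\Psi([nK,v])=n\bigl(\widehat{\Upsilon(v)}\bigr).
\end{equation}
If either of $Y$, $V$ is a coadjoint orbit, so is the other.
\end{theo}

\begin{proof}
A space $Y$ as in (a) is fibered over $H/L$, and its fiber $V$ is an $L$-orbit. From \eqref{span} and $\LH=\LN+\LL$ we get, as in \cite[\S1]{IZ15},
\begin{equation}\label{orthogonal}
T_vY=\LN(v)+T_vV\qquad(v\in V).
\end{equation}
The two terms are orthogonal by \eqref{moment}, since $\Psi(\cdot)_{|\LN}$ is constant on $V$. So $\omega=\tau_V$ is nondegenerate, and $V$ is as in (b) with $\Upsilon=\Psi(\cdot)_{|\LL}$. Since $\Psi(v)=\widehat{\Upsilon(v)}$, Lemma \eqref{extension} shows that $V$ determines $Y$. Moreover $\Psi$ is injective if and only if it is so on $V$, that is, if and only if $\Upsilon$ is injective.

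Conversely, let $V=L(v)$ be as in (b) and put $\lambda=\Upsilon(v)$. The stabilizer of $\hat\lambda$ in $H$ fixes $c$, so it is $L_\lambda$, in which $L_v$ is open. Hence $H/L_v$ is a homogeneous hamiltonian $H$-space covering $H(\hat\lambda)$. Its points above $c$ form $L/L_v=V$, with the given moment map and therefore \eqref{KKS} the given 2-form.

We saw in the proof of \eqref{induction} that $K$ fixes the points above $c$. The action map $N\times V\to Y$ is onto because $H=NL$, and is a submersion by \eqref{orthogonal}. Its fibers are the $N_c$-orbits, so it induces a diffeomorphism $\tilde U\times_\Gamma V\to Y$, under which \eqref{flat} holds. The pull-back of $\tau$ to $\tilde U\times V$ equals $\sigma_{\tilde U}+\omega$ at the points $(eK,v)$, by \eqref{KKS} and the orthogonality in \eqref{orthogonal}. By $N$-invariance it does so everywhere.
\end{proof}

\section{Summary}

Choose $\breve c\in\LH^*$ extending $c$. It is fixed by $K$ \eqref{Puk}, so
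\begin{equation}
\theta(lK)=(\breve c-l(\breve c))_{|\LL}
\end{equation}
is a well-defined cocycle $L/K\to(\LL/\LK)^*$. Its class is the \emph{Mackey obstruction} of \cite{IZ15,Z14}. A \emph{hamiltonian $(L/K,-\theta)$-space} is defined like a hamiltonian $L/K$-space, except that its moment map $\psi$ is equivariant for the affine action $\mu\mapsto\ell(\mu)-\theta(\ell)$. The substitution $\psi=\Upsilon-\breve c_{|\LL}$ identifies the homogeneous ones with the spaces (\ref{obstruction}b). So \eqref{induction} and \eqref{obstruction} combine to give:

\begin{theo}[{\cite[(9.1)]{Z14}}]\label{synopsis}
Let $U=N(c)$ have closed stabilizer $G_U$. Then
\[
V\mapsto X=\Ind_{G_U}^G(\tilde U\times_\Gamma V)
\]
is a bijection, up to isomorphism, from homogeneous hamiltonian $(G_c/K,-\theta)$-spaces to homogeneous hamiltonian $G$-spaces above $G(U)$. Coadjoint orbits $X$ correspond to orbits $V$ of the affine action.\qed
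\end{theo}

\end{document}
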